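\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\n}{\nabla}
\newcommand{\va}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{Convexity and Uniqueness of Translating Solutions to Flows by Powers of the Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We solve the Bernstein problem in the plane for translating solutions of the flow with speed $H^p$. For every $p>0$, each entire solution on $\R^2$ is convex, and the radial solution is the only one exactly when $p>\frac12$. For $p>1$ the dimension is sharp: there are non-convex entire solutions on $\R^n$ for every $n\geq3$. We also show that the Huisken--Sinestrari convexity estimate for closed mean convex surfaces holds exactly when $p\leq1$.

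\section*{1. Introduction and Main Results}
\setcounter{section}{1}\setcounter{equation}{0}

This paper concerns the entire solutions of
\begin{equation}\label{1.1}
a_{ij}u_{ij}:=\Bigl(\delta_{ij}-\frac{u_iu_j}{W^2}\Bigr)u_{ij}=W^{1-\alpha}\quad\hbox{in }\R^n,\qquad W=\sqrt{1+|Du|^2},
\end{equation}
where $\alpha>0$. Throughout we write $p=1/\alpha$. If $\nu$ is the upward unit normal of the graph of $u$ and $H$ is its mean curvature, then (\ref{1.1}) says that $H^p=\langle\nu,e_{n+1}\rangle$. The graph therefore moves by translation under the $H^p$-flow, in which the normal speed is $H^p$. Schulze developed this flow in [8, 9] and applied it to isoperimetric inequalities in [10]. Gui, Jian and Ju [5] showed that (\ref{1.1}) has a convex radial solution $U(|x|)$ and found its expansion at infinity. They also proved an interior gradient estimate and a strict convexity theorem for convex solutions. Their work is motivated by two questions: whether an entire solution must be convex, and whether it must be radial.

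For the mean curvature flow, $\alpha=1$, both answers are positive when $n=2$. Convexity is due to Spruck and Xiao [11], and the symmetry of convex solutions to Wang [13]. In higher dimensions, Wang found non-radial convex solutions for $n\geq3$, and D\'avila, del Pino and Wei [3] recently found non-convex solutions for $n\geq8$. For $\alpha\neq1$ the closest work we know is that of Chen [2], which assumes convexity. In Section 2 we show that this assumption always holds in the plane.

\vskip0.2cm
{\bf Theorem 1.1} {\sl Let $\alpha>0$. Every solution $u\in C^2(\R^2)$ of (\ref{1.1}) is convex. More generally, a properly immersed surface in $\R^3$ with $\langle\nu,e_3\rangle>0$ and $H=\langle\nu,e_3\rangle^\alpha$ has nonnegative principal curvatures.}
\vskip0.2cm

As in [11] (see also [6]), the proof uses the maximum principle on the set where the Gauss curvature is negative, together with the fact that on a translator the second fundamental form determines $\n H$. When $\alpha\ne1$, the equation for the second fundamental form contains two additional terms with opposite signs. We control them with two test functions, one for $\alpha\le1$ and one for $\alpha>1$. The first comes from the quantity which Schulze and Schn\"urer [9, Appendix] used on convex surfaces.

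We turn to symmetry. Chen [2] proved that for $n=2$ and $\alpha<2$ the blow-down of an entire convex solution is radial. In the preprint version of [2], symmetry of the solution itself is deduced under an additional growth condition on $D^2u$. The next theorem, proved in Section 3, needs neither hypothesis.

\vskip0.2cm
{\bf Theorem 1.2} {\sl Let $0<\alpha<2$. Every solution $u\in C^2(\R^2)$ of (\ref{1.1}) has the form $u(x)=U(|x-x_0|)+c$. This fails for every $\alpha\geq2$.}
\vskip0.2cm

The non-convex solutions of [3] are built on the Bombieri--De Giorgi--Giusti minimal graph [1], and so require $n\ge8$. In Section 4 we show that for every power $p>1$ convexity is already lost in dimension three.

\vskip0.2cm
{\bf Theorem 1.3} {\sl Let $0<\alpha<1$ and $n\geq3$. Then (\ref{1.1}) has a smooth entire solution such that $u(te_3)\leq C-ct^2$ for all $t\in\R$, with $c>0$. Consequently, for $0<\alpha<1$, all entire solutions of (\ref{1.1}) are convex if and only if $n\leq2$.}
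\vskip0.2cm

The reason is that the radial solution grows like $|x|^{p+1}$. When $p>1$, a quadratic term of either sign is a lower order perturbation.

Convex translators matter for mean curvature flow because of the estimate of Huisken and Sinestrari [7]. It says that along the flow of a closed surface with $H>0$, the smallest principal curvature satisfies
\begin{equation}\label{1.2}
\lambda_1\geq-\va H-C_\va\qquad\hbox{for every }\va>0,
\end{equation}
where $C_\va$ is independent of time. In Section 5 we determine the powers for which this remains true.

\vskip0.2cm
{\bf Theorem 1.4} {\sl Consider smooth $H^p$-flows of closed surfaces in $\R^3$ with $H>0$, up to the first singular time.

(i) If $0<p<1$, then $\lambda_1\geq-CH^p$, where $C$ depends only on $p$ and the initial surface.

(ii) If $p>1$, there is a flow of embedded spheres with a sequence of points and times along which $\lambda_1\to-\infty$ and $\lambda_1\leq-\frac{p-1}{3p-1}H$.

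Together with [7], this shows that (\ref{1.2}) holds for all such flows if and only if $p\leq1$.}
\vskip0.2cm

We do not classify the convex solutions on $\R^2$ when $\alpha\geq2$, and we do not decide convexity when $\alpha>1$ and $n\geq3$. Below we use freely that $C^2$ solutions of (\ref{1.1}) are real analytic.

\section*{2. Convexity - Proof of Theorem 1.1}
\setcounter{section}{2}\setcounter{equation}{0}

We begin with an inequality valid for any $H^p$-flow of surfaces in $\R^3$ with $H>0$. Let $A$ be the Weingarten map, $\lambda_1\leq\lambda_2$ its eigenvalues, and $K=\lambda_1\lambda_2$. Put
$$F=H^p,\qquad f=\log F,\qquad\beta=1-\alpha,\qquad\cL=\Delta-\alpha F^{\alpha-1}\partial_t,$$
where $\partial_t$ is the derivative along the normal motion. In this notation the standard evolution equations [8] are
\begin{equation}\label{2.1}
\cL F=-|A|^2F,\qquad\cL A=-|A|^2A+\beta HA^2-\alpha\beta H\,\n f\otimes\n f.
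\end{equation}
In particular $\cL f=-|A|^2-|\n f|^2$. On the open set $\{K<0\}$ define
$$S=\lambda_2-\lambda_1,\qquad\mu=\frac HS\in(0,1),\qquad
\Theta=\begin{cases}\log\dfrac{|K|}{FS}&\hbox{if }\alpha\leq1,\\[3mm]
\log\dfrac{|K|}{FH}&\hbox{if }\alpha>1.\end{cases}$$
We write $f_i$, $H_i$, $S_i$, and so on, for derivatives in an orthonormal principal frame.

\vskip0.2cm
{\bf Lemma 2.1} {\sl On $\{K<0\}$ we have
\begin{equation}\label{2.2}
\cL\Theta\geq2(\alpha-1)_+|K|+\alpha|K|\sum_{i=1}^2\frac{f_i^2}{\lambda_i^2}-C\mu|\n\Theta|\bigl(|\n f|+|\n\Theta|\bigr),
\end{equation}
where $C$ depends only on $\alpha$.}

{\bf Proof.} The Codazzi equations give $2\n_2A_{12}=H_1+S_1$ and $2\n_1A_{12}=H_2-S_2$. By (\ref{2.1}) and the formula for the second derivative of a simple eigenvalue,
$$\cL S=(\beta H^2-|A|^2)S+\alpha\beta H(f_1^2-f_2^2)+\frac{(S_1+H_1)^2+(S_2-H_2)^2}{S}.$$
Set $\mu_1=\mu$ and $\mu_2=-\mu$ (these subscripts are not derivatives). Since $H_i=\alpha Hf_i$,
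$$\cL\log S=\beta H^2-|A|^2+\sum_i\bigl[2\alpha\mu_if_i(\log S)_i+(\alpha\beta\mu_i+\alpha^2\mu^2)f_i^2\bigr].$$
Hence $\xi=-\log\mu=\log S-\alpha f$ satisfies
\begin{equation}\label{2.3}
\cL\xi=2\beta K+\sum_i\bigl[2\alpha\mu_if_i\xi_i+\alpha(1+\mu_i)(1+\alpha\mu_i)f_i^2\bigr].
\end{equation}

We have $|K|=\frac14S^2(1-\mu^2)$ and $|A|^2=\frac12S^2(1+\mu^2)$. Thus $\Theta=G(\xi)-\beta f-\log4$, where $G$ and $b=-G''/(G')^2$ are as follows:
$$\begin{array}{llll}
\alpha\leq1:&G=\log(e^\xi-e^{-\xi}),&G'=\dfrac{1+\mu^2}{1-\mu^2},&b=\dfrac{4\mu^2}{(1+\mu^2)^2};\\[4mm]
\alpha>1:&G=\log(e^{2\xi}-1),&G'=\dfrac{2}{1-\mu^2},&b=\mu^2.
\end{array}$$
Using (\ref{2.3}) and $G'\xi_i=\Theta_i+\beta f_i$, we obtain
\begin{equation}\label{2.4}
\cL\Theta=\beta(2KG'+|A|^2)+\sum_i\bigl[c_if_i^2+2(\alpha\mu_i-\beta b)f_i\Theta_i-b\,\Theta_i^2\bigr],
\end{equation}
where
$$c_i=\alpha G'(1+\mu_i)(1+\alpha\mu_i)+2\alpha\beta\mu_i+\beta-\beta^2b.$$
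The first term of (\ref{2.4}) is $0$ if $\alpha\leq1$ and $2(\alpha-1)|K|$ if $\alpha>1$. Since $\alpha+\beta=1$, the coefficient $c_i$ factors as $c_i=\frac{1+\mu_i}{1-\mu_i}\,q(\mu_i)$, with
$$q(s)=\begin{cases}\alpha^2(1+s^2)+\alpha\beta(2-s)+\beta^2\dfrac{(1-s)^3(1+s)}{(1+s^2)^2}&\hbox{if }\alpha\leq1,\\[3mm]
\alpha+(1-\beta s)^2&\hbox{if }\alpha>1.\end{cases}$$
In both cases $q\geq\alpha$ on $(-1,1)$. Finally, $\frac{1+\mu_i}{1-\mu_i}=|K|/\lambda_i^2$ and $0\le b\leq4\mu$. This gives (\ref{2.2}).

\vskip0.2cm
{\bf Proof of Theorem 1.1:} Let $M$ be the surface and $X$ its position vector. Then $M+te_3$ is an $H^p$-flow, with
$$F=\langle\nu,e_3\rangle\in(0,1],\qquad\cL=\Delta+\alpha F^{\alpha-1}\langle e_3,\n\,\cdot\,\rangle,\qquad\n F=-Ae_3^\top.$$
On $\{K<0\}$ put $D=|K|/F^2$ and $\Gamma=(1-F^2)D$. The formula for $\n F$ gives
\begin{equation}\label{2.5}
|K|\sum_i\frac{f_i^2}{\lambda_i^2}=\Gamma,\qquad|\n f|^2\leq\frac{\lambda_2}{|\lambda_1|}\Gamma=\Bigl(1+\frac H{|\lambda_1|}\Bigr)\Gamma.
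\end{equation}

Suppose that $K(X_0)<0$ for some $X_0$. For $\eta\in(0,1]$ and $R\geq1+2|X_0|$, let
$$\zeta=1-\frac{|X|^2}{R^2},\qquad w=e^{\Theta+g},\qquad
g=\begin{cases}-\eta F&\hbox{if }\alpha\leq1,\\ (\alpha-1)\log\frac F{F+\eta}&\hbox{if }\alpha>1.\end{cases}$$
The function $w$ extends continuously by zero to $\{K\geq0\}$. As $M$ is proper, $w\zeta^2$ attains its maximum over $\{|X|\leq R\}$ at a point where $K<0$ and $\zeta>0$. We work at this point. Comparison with $X_0$ shows that
$$e^\Theta\geq w\geq w\zeta^2\geq w_0>0,$$
with $w_0$ independent of $\eta$ and $R$. Below, $C$ depends only on $\alpha$ and $w_0$, while $C_\eta$ may also depend on $\eta$.

The first derivative test gives $\n\Theta=-\n g+V$, where $V=-2\n\log\zeta$. Since $H\le1$ and $\zeta^{-2}\leq w/w_0$,
$$|V|^2\leq\frac{Cw}{R^2},\qquad\cL\log\zeta\geq-\frac{C(1+F^{\alpha-1})w}{R}.$$
If $\alpha\leq1$, then $D=e^\Theta S/F\geq wF^{\alpha-1}\geq w$. If $\alpha>1$, then $D=w(F+\eta)^{\alpha-1}$. In either case $(1+F^{\alpha-1})w\leq C_\eta D$. The second derivative test and Lemma 2.1 now yield
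\begin{equation}\label{2.6}
0\geq2(\alpha-1)_+|K|+\alpha\Gamma+\cL g-C\mu|\n\Theta|\bigl(|\n f|+|\n\Theta|\bigr)-\frac{C_\eta D}R.
\end{equation}

{\it Case 1: $\alpha\leq1$.} Here $|\lambda_1|\geq|K|/S\geq wF$. By (\ref{2.5}), $|\n f|^2\leq(1+F^{\alpha-1}/w)\Gamma$. It follows that
$$F|\n f|^2\leq C\Gamma,\qquad|V|^2|\n f|^2\leq\frac{C(w+F^{\alpha-1})D}{R^2}\leq\frac{CD^2}{R^2}.$$
Since $\n\Theta=\eta F\n f+V$, the gradient term in (\ref{2.6}) has size at most $C\eta\Gamma+CD/R$. Also $\cL g=\eta F|A|^2\geq2\eta F^3D$. Fix $\eta$ with $C\eta\leq\alpha/2$ and divide (\ref{2.6}) by $D$:
$$0\geq\frac\alpha2(1-F^2)+2\eta F^3-\frac{C_\eta}R.$$
This is impossible for large $R$.

{\it Case 2: $\alpha>1$.} Now $H^2/|K|=F^{\alpha-1}e^{-\Theta}\leq CF^{\alpha-1}$. As $\lambda_2\leq H+|K|^{1/2}$, we have
$$\mu\leq\frac H{|\lambda_1|}=\frac{H\lambda_2}{|K|}\leq CF^{(\alpha-1)/2}.$$
In particular $|\n f|^2\leq C\Gamma$. Put $\theta=\eta/(F+\eta)$. Then $\theta F^{(\alpha-1)/2}\leq\omega(\eta)$, where
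$$\omega(\eta)=\sup_{0<s\leq1}\frac{\eta s^{(\alpha-1)/2}}{s+\eta}\to0\quad\hbox{as }\eta\to0.$$
Since $\n g=(\alpha-1)\theta\n f$, the gradient term in (\ref{2.6}) has size at most $C\omega(\eta)D+C_\eta D/R$. Using $|A|^2=2|K|+H^2$, (\ref{2.5}) and $\theta(2-\theta)\leq\min\{1,2\theta\}$, we also find
\begin{align*}
\cL g&=-(\alpha-1)\bigl[\theta|A|^2+\theta(2-\theta)|\n f|^2\bigr]\\
&\geq-(\alpha-1)(2\theta|K|+\Gamma)-C\omega(\eta)D.
\end{align*}
Since $1-\theta\geq F/2$, dividing (\ref{2.6}) by $D$ gives
$$0\geq1-F^2+(\alpha-1)F^3-C\omega(\eta)-\frac{C_\eta}R.$$
Choosing first $\eta$ small and then $R$ large, we again reach a contradiction.

Therefore $K\geq0$ on $M$. Since $H>0$, the theorem follows.

\section*{3. Radial Symmetry - Proof of Theorem 1.2}
\setcounter{section}{3}\setcounter{equation}{0}

In this section $n=2$ and $0<\alpha<2$. We need the following result of Chen [2, Theorem 1], which is due to Wang [13] for $\alpha=1$.

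\vskip0.2cm
{\bf Lemma 3.1} {\sl If $u$ is an entire convex solution of (\ref{1.1}), then
$$R^{-p-1}u(Rx)\to u_\infty(x):=\frac{|x|^{p+1}}{p+1}$$
locally uniformly as $R\to\infty$.}
\vskip0.2cm

The lemma applies in particular to the radial solution. We measure the distance from $u$ to the translates of that solution by
$$E(R)=R^{-p-1}\min_{|y|\leq R,\ c\in\R}\ \max_{|x-y|\leq R}\bigl|u(x)-U(|x-y|)-c\bigr|.$$
By Lemma 3.1, $E(R)\to0$ as $R\to\infty$. As in [13, 2], we iterate inwards from infinity. We linearize the flow of the whole graph rather than the equation of its level curves, so that no estimate of $D^2u$ is needed.

\vskip0.2cm
{\bf Lemma 3.2} {\sl There is $\kappa\in(0,\frac12)$ with the following property. If $u$ is an entire convex solution and $E(R)>0$ for all $R$, then $E(\kappa R)\leq\frac12E(R)$ for all large $R$.}

{\bf Proof.} Let $R_j\to\infty$. It suffices to prove the inequality along a subsequence, with $\kappa$ depending only on $p$. Let $\va_j=E(R_j)$ be attained at $(y_j,c_j)$, and put
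$$u_j(x)=R_j^{-p-1}\bigl(u(y_j+R_jx)-c_j\bigr),\qquad U_j(x)=R_j^{-p-1}U(R_j|x|).$$
Then $|u_j-U_j|\leq\va_j$ on the unit disc $B_1$. Both sequences converge to $u_\infty$, and by convexity they converge in $C^1_{loc}(B_1)$. If $\bar y$ is a limit point of $y_j/R_j$, Lemma 3.1 shows that $u_\infty(\bar y+x)-u_\infty(x)$ is constant on $B_1$. Hence $y_j/R_j\to0$.

The surfaces
$$\{(x,z)\in\R^2\times\R:\ u_j(x)=R_j^{-p}z-t\}$$
are parabolic rescalings of the translating graph of $u$, so they move by the $H^p$-flow. For $|z|<1$, for $t$ in a compact subinterval of $(-\frac1{p+1},0)$, and for large $j$, they are graphs $|x|=\rho_j(\theta,z,t)$ in cylindrical coordinates. Define $\bar\rho_j(z,t)$ from $U_j$ in the same way. Both functions converge in $C^1$, in all the variables, to
$$\rho_0(t)=(-(p+1)t)^{1/(p+1)}.$$
Both satisfy
\begin{equation}\label{3.1}
\Bigl(\frac{-\rho_t}{\sqrt{1+\rho_z^2+\rho^{-2}\rho_\theta^2}}\Bigr)^\alpha=-M^{kl}(\rho,D\rho)\rho_{kl}+B(\rho,D\rho),
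\end{equation}
where $D\rho=(\rho_\theta,\rho_z)$ and the right side is the mean curvature. Its coefficients are smooth, with $M(\rho,0)={\rm diag}(\rho^{-2},1)$ and $B(\rho,D\rho)=\rho^{-1}+O(|D\rho|^2)$. As $\bar\rho_j$ is independent of $\theta$, (\ref{3.1}) shows that $D^2\bar\rho_j\to0$.

Subtract the two equations, writing the difference of the second order terms as
$$M^{kl}(\rho_j,D\rho_j)(\rho_j-\bar\rho_j)_{kl}+\bigl[M^{kl}(\rho_j,D\rho_j)-M^{kl}(\bar\rho_j,D\bar\rho_j)\bigr](\bar\rho_j)_{kl}.$$
The functions $\psi_j=(\rho_j-\bar\rho_j)/\va_j$ are locally bounded. They solve linear parabolic equations whose coefficients converge locally uniformly to those of
\begin{equation}\label{3.2}
\psi_t=p\rho_0^{1-p}\bigl(\psi_{zz}+\rho_0^{-2}(\psi_{\theta\theta}+\psi)\bigr).
\end{equation}
By the interior $W^{2,1}_q$ estimates, a subsequence converges locally uniformly to a solution $\psi$ of (\ref{3.2}). Since $\psi_j(\theta,z,t)=\psi_j(\theta,0,t-R_j^{-p}z)$, the limit does not depend on $z$.

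It follows that $(u_j-U_j)/\va_j$ converges locally uniformly in $B_1\setminus\{0\}$ to the function $v$ given in polar coordinates by $v(\rho_0(t),\theta)=-\rho_0(t)^p\psi(\theta,t)$. We have $|v|\leq1$, and (\ref{3.2}) becomes $rv_r+pv_{\theta\theta}=0$. Thus
$$v=\sum_{k\in\mathbb Z}a_kr^{pk^2}e^{ik\theta},\qquad|a_k|\leq1.$$
So there is a vector $a\in\R^2$ such that
$$|v-a_0-a\cdot Du_\infty|\leq C(p)r^{4p}\qquad\hbox{for }0<r\leq\tfrac12.$$
Put $x_j=-\va_ja$. Then $U_j(x-x_j)=U_j(x)+\va_j\,a\cdot Du_\infty(x)+o(\va_j)$. Hence, for fixed $\kappa<\frac12$ and large $j$,
$$|u_j(x)-U_j(x-x_j)-\va_ja_0|\leq2C(p)\kappa^{4p}\va_j\qquad\hbox{on }|x-x_j|=\kappa.$$
By the comparison principle for (\ref{1.1}), this also holds for $|x-x_j|\leq\kappa$. The new center $y_j+R_jx_j$ is $o(R_j)$, so
$$E(\kappa R_j)\leq2C(p)\kappa^{3p-1}\va_j.$$
As $3p>1$, we can choose $\kappa$ with $2C(p)\kappa^{3p-1}\leq\frac12$.

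\vskip0.2cm
{\bf Proof of Theorem 1.2:} Let $\alpha<2$. By Theorem 1.1, $u$ is convex. If $E$ never vanished, Lemma 3.2 would give $E(R)\leq2^{-k}E(\kappa^{-k}R)$ for a fixed large $R$ and all $k$. The right side tends to zero, which is a contradiction. Thus $u=U(|x-x_0|)+c$ on some disc, and by analyticity on all of $\R^2$.

For $\alpha\geq2$ we recall the example in [2, Remark 1]. A function $u=g(x_1)$ solves (\ref{1.1}) when $g''=(1+g'^2)^{(3-\alpha)/2}$. The right side grows at most linearly in $g'$, so $g$ is defined on all of $\R$. This entire solution is not radial.

\section*{4. Non-convex Entire Solutions - Proof of Theorem 1.3}
\setcounter{section}{4}\setcounter{equation}{0}

In this section $p>1$. We write points of $\R^3$ as $(x',z)$ and put $r=|x'|$. The level sets of a function $v$ move by the $H^p$-flow when
$$\cN[v]:=|Dv|^\alpha\,{\rm div}\Bigl(\frac{Dv}{|Dv|}\Bigr)=1.$$
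We first solve this equation approximately. Then, in the spirit of [1], we obtain barriers for (\ref{1.1}) by composing $v$ with functions of one variable.

Give the monomial $r^az^j(\log r)^k$ the weight $a+\frac{p+1}2j$, where $a\in\R$ and $j,k\geq0$ are integers. Let $\cP_d$ be the space of finite linear combinations of monomials of weight at most $d$. Weights add under multiplication. The derivative $\partial_r$ lowers the weight by $1$, and $\partial_z$ lowers it by $\frac{p+1}2$. Each element of $\cP_d$ has an $r$-primitive in $\cP_{d+1}$. In the region $z^2\leq r^{p+1}$, an element of $\cP_d$ is $O(r^{d'})$ as $r\to\infty$, for every $d'>d$.

\vskip0.2cm
{\bf Lemma 4.1} {\sl There is $\varphi\in\cP_2$ such that $v=\frac{r^{p+1}}{p+1}-z^2+\varphi$ satisfies $\cN[v]=1+O(r^{-2p})$ as $r\to\infty$, uniformly for $z^2\leq r^{p+1}$.}

{\bf Proof.} Put $\gamma=p-1>0$. For any $\varphi\in\cP_2$, the functions
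$$X=r^{-p}\varphi_r,\qquad Y=2X+X^2+r^{-2p}v_z^2,$$
$$Z=r^{1-3p}\bigl(v_{zz}v_r^2-2v_rv_zv_{rz}+v_{rr}v_z^2\bigr)$$
belong to $\cP_{-\gamma}$. We have $|Dv|^2=r^{2p}(1+Y)$ and
$$\cN[v]=(1+X)(1+Y)^{\frac{\alpha-1}2}+Z(1+Y)^{\frac{\alpha-3}2}.$$
Taylor expansion to a sufficiently high fixed order gives
$$\cN[v]=1+\Pi(X,Y,Z)+O(r^{-2p}).$$
Here $\Pi$ is a polynomial without constant term, and its linear part is $X+\frac{\alpha-1}2Y+Z$.

Suppose that $\Pi(X,Y,Z)\in\cP_{-k\gamma}$ for some $k\geq1$. This is true for $k=1$ and $\varphi=0$. Choose $\psi\in\cP_{p+1-k\gamma}\subset\cP_2$ with $\alpha r^{-p}\psi_r=-\Pi(X,Y,Z)$, and replace $\varphi$ by $\varphi+\psi$. Modulo $\cP_{-(k+1)\gamma}$, this changes $X$, $Y$ and $Z$ by $r^{-p}\psi_r$, $2r^{-p}\psi_r$ and $0$, respectively. It therefore changes $\Pi$ by $\alpha r^{-p}\psi_r$ modulo the same space, and the new $\Pi$ lies in $\cP_{-(k+1)\gamma}$. After finitely many steps $k\gamma>2p$, which proves the lemma.

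\vskip0.2cm
{\bf Lemma 4.2} {\sl There are $v\in C^\infty(\R^3)$ and constants $c,C,T_0>0$ with the following properties, where $\varrho=1+r$.

(a) $|D^2v|\leq C\varrho^{p-1}$, and the sum of the two smallest eigenvalues of $D^2v$ is at least $c\varrho^{p-1}$.

(b) $cr^p\leq|Dv|\leq C(\varrho^p+|z|)$ and $v\leq C\varrho^{p+1}-z^2$.

(c) On $\{v\geq T_0\}$ we have $v\leq r^{p+1}$ and $|\cN[v]-1|\leq Cr^{-2p}$.}

{\bf Proof.} Choose a smooth even function $b$ on $\R$ with $b''>0$ and $b(r)=r^{p+1}/(p+1)$ for $r\geq1$. Choose a smooth cutoff $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For large $\ell$, put
$$v=\ell^{p+1}b(r/\ell)-z^2+\chi\Bigl(\frac{z^2+\ell^{p+1}}{r^{p+1}}\Bigr)\varphi.$$
In the $x'$ variables, the Hessian of the first term has both eigenvalues comparable to $\max\{r,\ell\}^{p-1}$, uniformly in $\ell$. The last term is supported where $r\geq\ell$ and $z^2\leq r^{p+1}$. Because $2<p+1$, its derivatives of order $k\leq2$ are bounded by $o(1)r^{p+1-k}$ as $\ell\to\infty$. So (a) and (b) hold once $\ell$ is fixed large enough.

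If $v\geq T_0$ and $T_0$ is large, then $r$ is large and $z^2+v\leq\frac12r^{p+1}$, since $\frac1{p+1}<\frac12$. The cutoff then equals $1$, and (c) follows from Lemma 4.1.

\vskip0.2cm
{\bf Lemma 4.3} {\sl There are increasing functions $\Phi_\pm\in C^2(\R)$ with $\Phi_-(s)<s<\Phi_+(s)$ such that
$$a_{ij}u_{ij}>W^{1-\alpha}\ \hbox{ for }u=\Phi_-(v),\qquad a_{ij}u_{ij}<W^{1-\alpha}\ \hbox{ for }u=\Phi_+(v)$$
on all of $\R^3$. Moreover, $\Phi_+'$ is a positive constant on $(-\infty,0]$.}

{\bf Proof.} For $u=\Phi(v)$ we have $W^2=1+\Phi'^2|Dv|^2$ and
\begin{equation}\label{4.1}
a_{ij}u_{ij}=\Phi'a_{ij}v_{ij}+\Phi''\frac{|Dv|^2}{W^2},
\end{equation}
where $a_{ij}$ is evaluated at $Du$. Let $T\geq T_0$ be a constant, to be chosen last.

{\it The region $v\leq T$.} Take $\Phi_+'=c_0\in(0,\frac12)$ on $(-\infty,T]$. By (a) and (b), and since $p(1-\alpha)=p-1$,
$$a_{ij}u_{ij}\leq Cc_0\varrho^{p-1},\qquad W^{1-\alpha}\geq c\,c_0^{1-\alpha}\varrho^{p-1}.$$
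The required inequality holds if $c_0$ is small.

Next write $s_-=\max\{-s,0\}$ and take $\Phi_-'(s)=\Lambda(1+s_-^2)^p$ on $(-\infty,T]$, with $\Lambda\geq2$. Then $|\Phi_-''|\leq p\Phi_-'$. The eigenvalues of $(a_{ij})$ are $1,1,W^{-2}$, so (a) and (\ref{4.1}) give
$$a_{ij}u_{ij}\geq c\,\Phi_-'\varrho^{p-1}-p/\Lambda.$$
By (b), $z^2\leq C\varrho^{p+1}+v_-$. Therefore $W\leq C\Phi_-'\varrho^p(1+v_-^2)$, and
$$W^{1-\alpha}\leq C(\Phi_-')^{1-\alpha}\varrho^{p-1}(1+v_-^2)=C\Lambda^{-\alpha}\Phi_-'\varrho^{p-1}.$$
The required inequality holds if $\Lambda$ is large. We fix $c_0$ and $\Lambda$; neither depends on $T$.

{\it The region $v\geq T$.} Let $m=\frac{2p}{p+1}>1$. Choose smooth functions $\omega_\pm$ on $[1,\infty)$ with $c_0\leq\omega_+<1<\omega_-\leq\Lambda$ such that
$$\omega_+=c_0\ \hbox{ and }\ \omega_-=\Lambda\ \hbox{ near }1,\qquad\omega_\pm(\sigma)=1\mp\sigma^{-m}\ \hbox{ for }\sigma\geq2.$$
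Set $\Phi_\pm'(s)=\omega_\pm(s/T)$ for $s\geq T$. With $e=Dv/|Dv|$ we have
$$a_{ij}v_{ij}=|Dv|^{1-\alpha}\cN[v]+W^{-2}D^2v(e,e).$$
Hence (\ref{4.1}) and Lemma 4.2 give
\begin{equation}\label{4.2}
W^{\alpha-1}a_{ij}u_{ij}=(\Phi_\pm')^\alpha+O(r^{-2p})+O(|\Phi_\pm''|),
\end{equation}
with constants independent of $T$. At $\sigma=v/T$ we have
$$|\omega_\pm^\alpha-1|\geq c\sigma^{-m},\qquad r^{-2p}\leq T^{-m}\sigma^{-m},\qquad|\Phi_\pm''|\leq CT^{-1}\sigma^{-m-1}.$$
Both inequalities now follow from (\ref{4.2}) when $T$ is large.

Since $m>1$, the constants of integration can be chosen so that $\Phi_\pm(s)-s\to0$ as $s\to\infty$. Then $\Phi_+'<1<\Phi_-'$ gives $\Phi_-(s)<s<\Phi_+(s)$ for all $s$.

\vskip0.2cm
{\bf Proof of Theorem 1.3:} A solution on $\R^3$ is also a solution on $\R^n$ that is independent of the other variables. So let $n=3$.

On each ball $B_R$ there is a smooth solution $u_R$ of (\ref{1.1}) with $u_R=v$ on $\partial B_R$. To see this, consider $a_{ij}u_{ij}=\sigma W^{1-\alpha}$ with boundary values $\sigma v$, for $0\leq\sigma\leq1$. Constants are supersolutions and $U(|x|)-C$ is a subsolution, which bounds $|u|$. The ball is uniformly convex and $W^{1-\alpha}=o(|Du|)$ as $|Du|\to\infty$, so the boundary gradient estimate of [4, Section 14.2] applies. The derivatives of $u$ satisfy the maximum principle, which bounds $|Du|$ in $B_R$. Existence follows from the Leray--Schauder theorem [4, Theorem 13.8].

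By Lemma 4.3 and the maximum principle,
$$\Phi_-(v)\leq u_R\leq\Phi_+(v)\quad\hbox{in }B_R.$$
The interior estimate [5, Theorem 1.4] states that a solution with $0\leq u\leq M$ on a ball of radius $d$ satisfies $|Du|\leq\exp(C_1+C_2M^2/d^2)$ at the center, with $C_1,C_2$ depending only on $n$ and $\alpha$. Hence $Du_R$ is locally bounded, u+niformly in $R$. By standard interior estimates, a subsequence converges locally smoothly to an entire solution $u\leq\Phi_+(v)$. On the axis $r=0$, Lemma 4.2(b) gives $u\leq C-c_0z^2$. In particular $u$ is not convex.

The last assertion follows from Theorem 1.1, the case $n=1$ being immediate.

\section*{5. The Convexity Estimate - Proof of Theorem 1.4}
\setcounter{section}{5}\setcounter{equation}{0}

A closed surface with $H>0$ has a smooth $H^p$-flow on a maximal interval $[0,T)$. The minimum of $H$ is nondecreasing, and $|A|$ is unbounded as $t\to T$; see [8]. We use the notation of Section 2.

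\vskip0.2cm
{\bf Lemma 5.1} {\sl For every $p>0$, such a flow satisfies $\lambda_1\geq-CH^p$, with $C$ depending only on $p$ and the initial surface.}

{\bf Proof.} Extend $e^\Theta$ by zero to $\{K\geq0\}$. At a positive spatial maximum we have $\Delta\Theta\leq0$, and $\cL\Theta\geq0$ by Lemma 2.1. Hence $\partial_t\Theta\leq0$ there, and $\max e^\Theta$ is nonincreasing. Where $K<0$ we have $H\leq S\leq2\lambda_2$, and so $|\lambda_1|\leq2e^\Theta F$.

\vskip0.2cm
From now on $p>1$. For a surface of revolution with profile $r(z,t)$, put
$$y=r^2,\qquad P=rr_z,\qquad N=\sqrt{y+P^2},\qquad J=y(1-P_z)+2P^2.$$
Then $H=J/N^3$, and the flow equation is $y_t=-2NH^p$. Differentiating in $z$ gives
\begin{equation}\label{5.1}
P_t=NH^p\Bigl[\frac{py}JP_{zz}+P(1+P_z)\Bigl(\frac{3p-1}{N^2}-\frac{2p}J\Bigr)\Bigr].
\end{equation}

Let $r_0(z)$, $0\leq z\leq L$, be the profile of a convex surface which agrees with the cone $r^2=z^2/3$ for $z\leq3$, and which is smooth with $H>0$ away from the vertex. For small $\eta>0$ define an even profile by
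$$r_\eta(z)^2=r_0(|z|)^2+\eta^2\chi(z),$$
where $\chi$ is an even cutoff equal to $1$ on $[-2,2]$ and supported in $(-3,3)$. This gives an embedded sphere with $H>0$. Let $M_t$, $0\le t<T$, be its flow, and let $\bn$ be the outward normal.

The flow keeps the symmetries of the initial surface. The components of $\bn$ satisfy $\cL\bn=-|A|^2\bn$. Applying the maximum principle to $\bn_1$ on $M_t\cap\{x_1>0\}$, we see that the radial component $\bn_r$ stays positive off the axis. Thus $M_t$ has a profile $r(z,t)$.

\vskip0.2cm
{\bf Lemma 5.2} {\sl Let $\delta=\frac{p-1}{3p-1}$. If $\eta$ is small, then $P\geq\delta z$ on $[0,1]\times[0,T)$, and $r(0,t)\to0$ as $t\to T$.}

{\bf Proof.} {\it Step 1.} For $|z|\leq1$ and $t<2^{p-1}\eta^2$, the hyperboloids $y=\eta^2-2^{1-p}t+z^2/2$ have $N\leq1$ and $H\geq1/(2N)$. Hence $NH^p\geq2^{-p}$ on them, and they are supersolutions. They enclose $M_t$ at $t=0$ and at $|z|=1$. By comparison, $T\leq2^{p-1}\eta^2$.

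{\it Step 2.} We claim that as $\eta\to0$, $r(\cdot,t)\to r_0$ in $C^1$ on compact subintervals of $(0,L)$, uniformly in $t<T$. The surface moves inwards and $T\to0$, so comparison with interior shrinking balls gives uniform convergence.

Since $H>0$, the angle $\arctan r_z$ increases at rate at most $1/r$ with respect to arclength. If at some point this angle is smaller than that of $r_0$ by $\va$, then it stays smaller by $\va/2$ along an arc of definite length to the right. If it is larger by $\va$, then it stays larger by $\va/2$ along such an arc to the left. Either alternative contradicts the uniform convergence, and the claim follows.

{\it Step 3.} We have $\delta<\frac13$, $P(z,0)=z/3$ on $[0,1]$, and $P(0,t)=0$. By Step 2, $P(1,t)>\delta$ when $\eta$ is small. At an interior spatial minimum of $P-\delta z$ we have $P_z=\delta$ and $P_{zz}\geq0$, so
$$(3p-1)J\geq(3p-1)(1-\delta)N^2=2pN^2.$$
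By (\ref{5.1}), $P_t\geq kP\geq k(P-\delta z)$ at this point, where $k\geq0$ is bounded on compact time intervals. The maximum principle gives $P\geq\delta z$.

{\it Step 4.} Suppose that $r(0,t)$ has a positive limit as $t\to T$. In this step constants may depend on that limit. Since $P\geq0$, we have $N\ge r\geq c$ on $[0,1]$. At an interior maximum of $P$ we have $H\leq2/N$, and (\ref{5.1}) gives $P_t\leq CP$. So $P$ is bounded on $[0,1]\times[0,T)$.

Fix $d>0$ so small that the limiting surface has $\bn_3\geq\frac34$ for $z\geq L-2d$. For small $\eta$, Step 2 and the maximum principle for $\bn_3$ give $\bn_3\geq\frac12$ on $M_t\cap\{z\geq L-2d\}$. Step 2 and the bound on $P$ also give $r\bn_r\geq c$ for $|z|\leq L-d$.

Choose a smooth odd nondecreasing function $\psi$ which is $0$ on $[0,L-2d]$ and $1$ on $[L-d,\infty)$. The vector field $Y=(x_1,x_2,\psi(z))$ then satisfies $\langle Y,\bn\rangle\geq2c_1>0$ on every $M_t$. Following Tso [12], put $\phi=\langle Y,\bn\rangle-c_1$. The position vector satisfies $|\cL X|\leq C|A|$, so
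$$\cL\phi\leq-|A|^2(\phi+c_1)+C(1+|A|).$$
At a spatial maximum of $F/\phi$, (\ref{2.1}) therefore gives
$$\cL\log\frac F\phi\geq\frac{c_1|A|^2-C(1+|A|)}\phi.$$
The right side is positive when $F/\phi$ is large. Hence $F$ is bounded on $[0,T)$. By Lemma 5.1, $|A|$ is bounded too, which contradicts the maximality of $T$.

\vskip0.2cm
{\bf Proof of Theorem 1.4:} Part (i) is Lemma 5.1. It implies (\ref{1.2}) because $p<1$.

For (ii), take the flow of Lemma 5.2. On the circle $z=0$ we have $P_z\geq\delta$, and the principal curvatures are $-P_z/r$ and $1/r$. Therefore
$$\lambda_1\leq-\frac\delta{r(0,t)}\leq-\delta H,$$
and $\lambda_1\to-\infty$ as $t\to T$. This is incompatible with (\ref{1.2}) for any $\va<\delta$.

\section*{References}
\begin{enumerate}
\itemsep -2pt
\item[{[1]}] E. Bombieri, E. De Giorgi and E. Giusti, Minimal cones and the Bernstein problem, Invent. Math., 7 (1969), 243--268.

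\item[{[2]}] S. Chen, Convex solutions to the power-of-mean curvature flow, Pacific J. Math., 276 (2015), 117--141. Numbering as in arXiv:1210.7363.

\item[{[3]}] J. D\'avila, M. del Pino and J. Wei, A Bernstein problem for translating solutions to the mean curvature flow, arXiv:2609.04675.

\item[{[4]}] D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\item[{[5]}] C. Gui, H. Jian and H. Ju, Properties of translating solutions to mean curvature flow, Discrete Contin. Dyn. Syst., 28 (2010), 441--453; arXiv:0909.5021.

\item[{[6]}] D. Hoffman, T. Ilmanen, F. Mart\'{\i}n and B. White, Graphical translators for mean curvature flow, Calc. Var. Partial Differential Equations, 58 (2019), Paper No. 117.

\item[{[7]}] G. Huisken and C. Sinestrari, Mean curvature flow singularities for mean convex surfaces, Calc. Var. Partial Differential Equations, 8 (1999), 1--14.

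\item[{[8]}] F. Schulze, Evolution of convex hypersurfaces by powers of the mean curvature, Math. Z., 251 (2005), 721--733.

\item[{[9]}] F. Schulze, Convexity estimates for flows by powers of the mean curvature, with an appendix by F. Schulze and O. C. Schn\"urer, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 5 (2006), 261--277.

\item[{[10]}] F. Schulze, Nonlinear evolution by mean curvature and isoperimetric inequalities, J. Differential Geom., 79 (2008), 197--241.

\item[{[11]}] J. Spruck and L. Xiao, Complete translating solitons to the mean curvature flow in $\R^3$ with nonnegative mean curvature, Amer. J. Math., 142 (2020), 993--1015.

\item[{[12]}] K. Tso, Deforming a hypersurface by its Gauss--Kronecker curvature, Comm. Pure Appl. Math., 38 (1985), 867--882.

\item[{[13]}] X.-J. Wang, Convex solutions to the mean curvature flow, Ann. of Math., 173 (2011), 1185--1239.
\end{enumerate}

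\end{document}
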